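\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Hidden Teams and the Value of Information in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In which games can information never hurt? Blackwell's theorem extends to teams and to zero-sum games, and it fails in many examples. I prove a converse that applies game by game. In a smooth game satisfying Rosen's concavity condition, no public announcement ever lowers a given objective if and only if the agents act as a team that maximizes this objective, up to a term with zero equilibrium expectation. With scalar actions and a strongly connected network, the information of even one agent has a definite, nontrivial effect only if the game is equivalent to a zero-sum game between two teams. The first characterization has a counterpart for finite games. The proof attaches a small periphery of types to an arbitrary core and values it by a Katz-Bonacich centrality.

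\vspace{1em}
\noindent\textbf{Keywords:} Value of information, Blackwell's theorem, teams, potential games, network games.

\noindent\textbf{JEL Classification:} C72, D82, D83
\end{abstract}

\section{Introduction}
Authorities often release information without knowing what their audience already knows. A central bank does not observe the forecasts on which firms base their prices. A regulator does not observe what dealers have learned from their clients. Such an authority would like a guarantee that disclosure does no harm, whatever the prior information may be.

A single decision maker has this guarantee, because she can ignore what she learns (Blackwell, 1953). The argument extends to a team with a common payoff (Marschak and Radner, 1972). In a zero-sum game, information never hurts the side that receives it (Gossner and Mertens, 2001). Elsewhere, harmful information has been familiar since Hirshleifer (1971). These results leave the boundary undetermined. Are there other games in which information is always valuable, or are the classical cases the only ones?

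I answer this question for smooth games that satisfy the standard condition for equilibrium uniqueness. Payoffs need not be quadratic or symmetric, and actions may be vectors. The objective is arbitrary: it can be utilitarian welfare, consumer surplus, or one agent's payoff.

The first main result is that public information never lowers the objective if and only if the game is a team in disguise. One may add to the objective a multiple of each agent's marginal payoff, with a coefficient that depends only on her own action. Such a term has mean zero in equilibrium. Information is always valuable exactly when, after an adjustment of this kind, every best response maximizes the objective. Equilibrium then solves the corresponding team problem.

The second main result concerns the information of one agent, and it brings in the zero-sum case. Suppose actions are scalar and the interaction network is strongly connected. If one agent's information has a definite effect on the objective, then either information is irrelevant or the agents split into two teams. One team maximizes the adjusted objective and the other minimizes it. Up to scale and irrelevant terms, a game has at most one such objective.

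The method has a parallel in Murayama (2025), who studies a Gaussian beauty contest on a network. He shows that public information can reduce welfare when a periphery follows a core that does not follow it back. The self-referential equation for Katz-Bonacich centrality reduces the whole effect to a formula in centralities and in-degrees. My construction has a similar core-periphery shape, with \emph{types} instead of agents. Any information structure can serve as a core. To it I attach a rare type, who responds to the core but to whom the core pays almost no attention. A centrality, computed once in the core, summarizes all the equilibrium feedback from her action. Her beliefs can be chosen freely, so each core yields a one-person test of Blackwell's theorem. Passing all these tests forces every type's centrality to depend on her action alone, and this function is the required adjustment.

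The characterization is easy to apply. In linear-quadratic games it is one matrix identity, and when the identity fails there is a harmful Gaussian announcement. A version for finite games, which allows multiple equilibria, needs no adjustment at all.

\section{Literature}
Sufficient conditions for information to be valuable are well developed. Lehrer, Rosenberg, and Shmaya (2010) treat games with common interests. P\k{e}ski (2008) and Hogeboom-Burr and Y\"uksel (2021) treat zero-sum games. These papers compare information structures over a given class of games. Ui (2009) connects Bayesian potential games to teams, and the notion of potential used below is close to that of Morris and Ui (2004). Mekonnen and Leal Vizca\'ino (2022) obtain comparative statics under complementarity and order restrictions. My contribution is necessity.

Two papers come closest on necessity. Bassan, Gossner, Scarsini, and Zamir (2003) show that information benefits everyone when the feasible payoff set has a unique Pareto point. Their converse shows that any other polyhedron is the feasible set of \emph{some} game in which information hurts. It does not decide the question for a given game. Bertschinger, Wolpert, Olbrich, and Jost (2014) ask which properties of a game determine whether information can have negative value, and prove that it generically can. The results below identify the exceptions. To my knowledge, no earlier condition on payoffs is both necessary and sufficient at this level of generality.

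The literature on the social value of information has exact conditions for particular families of Gaussian signals. Morris and Shin (2002), Angeletos and Pavan (2007), and Ui and Yoshizawa (2015) study symmetric quadratic games, and Murayama (2025, 2026) studies networks. Within these families, public information is beneficial for an open set of payoffs. I show which of these guarantees survive when signals are unrestricted.

Several tools are borrowed. The adjusted objective has the form of the dual payoff of Kolotilin, Corrao, and Wolitzky (2025) and Smolin and Yamashita (2026), where it certifies that one information structure is optimal. The value of a rare type is related to the value of a data record in Galperti, Levkun, and Perego (2024). The links between convexity, the value of information, and proper scoring rules are standard (Savage, 1971; Kamenica and Gentzkow, 2011). I pass from private to public signals with a one-time pad (Shannon, 1949), and from general to Gaussian signals by matching second moments, as in Bergemann, Heumann, and Morris (2017) and Miyashita and Ui (2023).

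\section{Model}
I fix payoffs and let the information structure vary.

\vspace{1em}
\noindent\textbf{Payoff Function.}
The set of agents is $N=\{1,\dots,n\}$. Agent $i$ chooses $a_i\in\R^{m_i}$, and the state $\theta$ lies in an arbitrary set $\Theta$. Her payoff $u_i(a,\theta)$ is $C^3$ in $a$, and $F_i\equiv\nabla_i u_i$ is her marginal payoff. Outcomes are evaluated by an \emph{objective} $w(a,\theta)$ that is $C^2$ in $a$. Two assumptions hold throughout, except in Section \ref{sec:finite}.

\begin{assumption}\label{a1}
There are $\eta_i>0$ and $c>0$ such that, for all $a$, $\hat a$, and $\theta$,
\[\textstyle\sum_i\eta_i\big(F_i(a,\theta)-F_i(\hat a,\theta)\big)\cdot(a_i-\hat a_i)\le -c\,|a-\hat a|^2 .\]
\end{assumption}

\begin{assumption}\label{a2}
There is a finite $\Theta_0\subseteq\Theta$ such that the vectors $F_i(a,\theta)$, $\theta\in\Theta_0$, span $\R^{m_i}$ for every $i$ and $a$.
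\end{assumption}

Assumption \ref{a1} is a uniform version of the usual uniqueness condition (Rosen, 1965; Ui, 2016). Assumption \ref{a2} says that the state matters. With scalar actions, it holds if there are two states across which each marginal payoff always differs.

\vspace{1em}
\noindent\textbf{Information Structure.}
An information structure $\I=(T,p)$ consists of finite type sets $T_i$ and a finitely supported measure $p$ on $T\times\Theta$ that gives positive mass to every type.\footnote{I do not require $p$ to have total mass one, and I write $\E$ for the $p$-weighted sum. Scaling $p$ affects neither equilibrium nor any comparison below.} It is \emph{full} if the support of $p$ is $T\times\Theta_1$ for some finite $\Theta_1\supseteq\Theta_0$.

A structure $(T',p')$ \emph{refines} $(T,p)$ if there are maps $T_i'\to T_i$ that carry $p'$ to $p$. It is an \emph{$i$-refinement} if the maps of all other agents are bijections. A \emph{public announcement} is a finitely valued variable $y$, jointly distributed with $(t,\theta)$, that changes each type $t_i$ to $(t_i,y)$. As usual, the information structure is common knowledge.

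\vspace{1em}
\noindent\textbf{Equilibrium.}
Payoffs are strictly concave in own actions. A strategy profile $a^*$ is therefore an equilibrium if and only if
\begin{equation}\label{foc}
\E[F_j(a^*(t),\theta)\mid t_j]=0\quad\text{for all $j$ and $t_j$.}
\end{equation}
Let $D_jF_k$ be the Jacobian of $F_k$ in $a_j$. Define the \emph{centralities} $\lambda_j(t_j)\in\R^{m_j}$ by
\begin{equation}\label{cent}
\E\Big[\nabla_j w+\sum_{k\in N}(D_jF_k)^{\top}\lambda_k(t_k)\,\Big|\,t_j\Big]=0\quad\text{for all $j$ and $t_j$,}
\end{equation}
where derivatives are evaluated at $(a^*(t),\theta)$.

\begin{prop}\label{p:eq}
Systems \eqref{foc} and \eqref{cent} have unique solutions. For fixed type sets and a fixed finite set of states, the solutions are continuous in $p$.
\end{prop}

The centrality of a type measures the effect on the objective of a small subsidy to her action, after everyone has responded. If $F_j=\beta_j\theta-a_j+\sum_k g_{jk}a_k$, then \eqref{cent} reads
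\[\textstyle\lambda_j=\E\big[\partial_jw+\sum_k g_{kj}\lambda_k\mid t_j\big].\]
This is a weighted Katz-Bonacich centrality along incoming links in the network of types.

Let $W(\I)\equiv\E[w(a^*(t),\theta)]$. I say that \emph{$i$'s information never lowers $W$} if $W(\I')\ge W(\I)$ whenever $\I'$ is an $i$-refinement of $\I$.

\section{Results}
I first value a periphery of types and then derive the two characterizations. All proofs are in the appendix.

\subsection{Peripheral Types}
Fix a structure $\I$, called the \emph{core}, and an agent $j$. Let $\Omega=T_{-j}\times\Theta_1$, where $\Theta_1$ is a finite set containing $\Theta_0$ and all states that occur in $\I$. For $\omega=(t_{-j},\theta)$, I abbreviate $(x,a^*_{-j}(t_{-j}),\theta)$ to $(x,\omega)$. For a measure $\mu$ on $\Omega$, I write $\mu[f]=\sum_\omega\mu(\omega)f(\omega)$.

A \emph{peripheral type} is a nonzero measure $\mu$ on $\Omega$. To attach it with weight $\eps$ is to add a new type of agent $j$ and give mass $\eps\mu(\omega)$ to the event that this type occurs with $\omega$. Let $x(\mu)$ be the best response to $\mu$, that is, the solution of $\mu[F_j(x,\cdot)]=0$. Using the centralities of the core, define
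\[
\Psi(x,\omega)\equiv w(x,\omega)+\sum_{k\ne j}\lambda_k(t_k)\cdot F_k(x,\omega),\qquad V(\mu)\equiv\mu[\Psi(x(\mu),\cdot)].
\]

\begin{prop}\label{p:per}
If $\I_\eps$ is obtained by attaching $\mu^1,\dots,\mu^r$ with weight $\eps$, then
\[\textstyle W(\I_\eps)=W(\I)+\eps\sum_hV(\mu^h)+o(\eps).\]
If $j$'s information never lowers $W$, then $V$ is convex for every core.
\end{prop}

A peripheral type contributes directly through $w$. She also shifts the marginal payoffs of the core types whom she meets, and their centralities price these shifts. Although $\Psi$ accounts for every round of equilibrium adjustment, it does not depend on $\mu$. Informing her is thus a one-person problem in which she maximizes $u_j$ and is evaluated by $\Psi$.

\subsection{Aggregate Welfare}
Information can reveal nothing about payoffs at actions that are never played. Let $R_j$ be the set of actions that $j$ plays in the equilibrium of some structure. Let $B_j$ be the set of $x$ for which every vector in $\R^{m_j}$ is a nonnegative combination of the vectors $F_j(x,a_{-j},\theta)$, with $a_{-j}\in R_{-j}$ and $\theta\in\Theta$. The appendix shows that $B_j$ is open and that $B_j\subseteq R_j\subseteq\overline{B_j}$. If the state includes an unrestricted additive shock to $F_j$, then $B_j=\R^{m_j}$. Write $B=\prod_jB_j$.

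An \emph{adjusted objective} is a function on $B\times\Theta$ of the form
\begin{equation}\label{adj}
\Phi(a,\theta)=w(a,\theta)+\sum_{j\in N}\ell_j(a_j)\cdot F_j(a,\theta),
\end{equation}
where each $\ell_j:B_j\to\R^{m_j}$ is $C^1$. By \eqref{foc}, $\E[\Phi]=W$ in every equilibrium with values in $B$. Call $\Phi$ a \emph{potential for $j$} if, whenever $j$'s best response to a finitely supported belief on $B_{-j}\times\Theta$ lies in $B_j$, it maximizes the expectation of $\Phi$ over $B_j$.

\begin{prop}\label{p:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] No public announcement lowers $W$, under any information structure.
\item[(ii)] No refinement lowers $W$, under any information structure.
\item[(iii)] Some adjusted objective is a potential for every agent.
\item[(iv)] There is an adjusted objective $\Phi$ such that, under every full structure, the equilibrium maximizes $\E[\Phi]$ among all strategy profiles with values in $B$.
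\end{enumerate}
\end{prop}

Statement (iv) says that the agents form a team, so the classical argument is the only possible reason for information to be always valuable. Statement (iii) expresses this in terms of payoffs.

The main step is to construct $\ell_j$. In general, two types who take the same action have different centralities, because they face different opponents. The centrality of a type determines the slope of $V$ at her belief. But $V$ is linear on the beliefs that induce a given action, and a smooth convex function has a constant gradient on such a set. Hence centrality is a function $\ell_j$ of the action alone. The statement that $V$ lies above its tangents then becomes the statement that $\Phi$ is a potential.

\begin{example}\label{ex1}
Ann and Bob play a symmetric beauty contest with $u_i=-\frac13(a_i-\theta)^2-\frac23(a_A-a_B)^2$, and $w=u_A+u_B$. With the usual Gaussian signals, public information raises welfare in this network (Murayama, 2025). The game is not a hidden team, however, as Section \ref{sec:lqg} shows.

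To see the harm, let $v$ and $s$ be fair signs that agree with probability $1/4$, and let $\theta=52v+44s$. Ann observes $v$, and Bob observes an independent fair sign $z$. The equilibrium is $(10v,0)$. Now announce $y=sz$, from which Bob learns $s$ and Ann learns nothing. The equilibrium becomes $(9v,3s)$. Equilibrium welfare equals $\frac13\E[a_A^2+a_B^2]$ plus a constant, so it falls by $10/3$.
\end{example}

\subsection{Individual Information}
Now only one agent receives information. In this section actions are scalar, and for $k\neq j$ the derivative $\partial_jF_k$ is either identically zero or nowhere zero. In the latter case, $k$ \emph{follows} $j$. Let $N(i)$ consist of $i$ and all agents who follow her directly or indirectly.

\begin{prop}\label{p:ind}
Agent $i$'s information never lowers $W$ if and only if there are an adjusted objective $\Phi$, with $\ell_k=0$ for $k\notin N(i)$, and continuous functions $\kappa_j$, with $\kappa_i\ge0$, such that
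\begin{equation}\label{pde}
\partial_j\Phi(a,\theta)=\kappa_j(a_j)F_j(a,\theta)\quad\text{on $B\times\Theta$, for every $j\in N(i)$.}
\end{equation}
\end{prop}

A requirement on one agent thus restricts everyone downstream of her. If two types of a follower took the same action but had different centralities, $i$ could be told something about which of them she faces, and this could be done harmfully. The restriction then passes to the follower's own followers. It does not fix the sign of their weights $\kappa_j$, and this leaves room for opposed interests.

\begin{cor}\label{c:two}
Suppose $n\ge2$ and $N(j)=N$ for all $j$. Suppose some agent's information never lowers $W$, or never raises it. Then either $W$ depends only on the prior distribution of $\theta$, or all of the following hold.
\begin{enumerate}
\item[(a)] Every link is reciprocated.
\item[(b)] The agents split into two groups, one possibly empty. An adjusted objective $\Phi$ is a potential for the first group, and $-\Phi$ is a potential for the second.
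\item[(c)] The information of the first group never lowers $W$, and that of the second never raises it.
\item[(d)] If another objective, with value $\tilde W$, is monotone in some agent's information, then $\tilde W-bW$ depends only on the prior for some constant $b$.
\end{enumerate}
\end{cor}

Applying this to each agent's own payoff characterizes the games in which everyone always wants to be better informed.

\begin{cor}\label{c:own}
Suppose $n\ge2$ and $N(j)=N$ for all $j$. No agent's information ever lowers her own payoff if and only if there are a $C^1$ function $\Phi$ satisfying \eqref{pde} for all $j$, and constants $b_i$ with $b_i\kappa_i\ge0$, such that some adjustment of each $u_i$ equals $b_i\Phi$ plus a function of $\theta$.
\end{cor}

Equilibrium payoffs then move in fixed proportions. Interests coincide within each team and are opposed across the two.

\section{Discussion}
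\subsection{Linear-Quadratic-Gaussian Games}\label{sec:lqg}
Let actions be scalar, $\Theta=\R$, and $F(a,\theta)=\beta\theta-Qa$, where every $\beta_i\ne0$ and Assumption \ref{a1} holds. Any quadratic form $w$ in $(a,\theta)$ can be written uniquely as
\[\textstyle w=a^\top Ma+\sum_ib_ia_iF_i+b_0\theta^2\]
with $M$ symmetric. Only the first term responds to information.

\begin{prop}\label{p:lqg}
No public announcement lowers $W$ if and only if $M=\Lambda Q$ for a nonnegative diagonal matrix $\Lambda$. Otherwise, for any nondegenerate centered normal prior, there are private signals and a scalar announcement, all jointly normal with $\theta$, such that the announcement strictly lowers $W$.
\end{prop}

\begin{example}\label{ex2}
In the network beauty contest of Murayama (2025), $Q=I-G$, where $G\ge0$ has zero diagonal and row sums below one. His payoff identity gives $M=\mathrm{diag}(1-d_i^{in})$ for utilitarian welfare, where $d_i^{in}=\sum_jg_{ji}$. The condition holds only if $G=0$. Every nonempty network, even a regular and undirected one, admits a harmful Gaussian announcement.
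\end{example}

\begin{example}\label{ex3}
In a Cournot market with $n\ge2$ firms, zero costs, and price $\theta-\sum_ia_i$, let $w$ be total profit plus $\rho$ times consumer surplus. The condition holds if and only if $\rho=2$. In that case $w=\theta\sum_ia_i$, which is linear in $a$ and is not itself a potential. The adjustment in \eqref{adj} therefore cannot be omitted.
\end{example}

\subsection{Announcements about the Fundamental}
An announcement may be correlated with private signals given the state, as the definition in Section 3 allows. With a continuum of states, Proposition \ref{p:main} does not depend on this freedom.

\begin{prop}\label{p:fund}
Suppose $\Theta$ is a metric space without isolated points, and $F$ and $w$ are jointly continuous. If some announcement lowers $W$, then one does so in a structure where the announcement and all types are deterministic functions of $\theta$.
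\end{prop}

\subsection{Finite Games}\label{sec:finite}
Now let $\Theta$ and the action sets $A_i$ be finite. In place of Assumptions \ref{a1} and \ref{a2}, suppose that each action of each agent is strictly dominant in some state, as in Weinstein and Yildiz (2007). Equilibria may be mixed and need not be unique. Let $\overline W(\I)$ be the highest equilibrium value of $\E[w]$.

\begin{prop}\label{p:fin}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] No public announcement lowers $\overline W$, under any information structure.
\item[(ii)] No refinement lowers $\overline W$, under any information structure.
\item[(iii)] For every $i$ and every belief on $A_{-i}\times\Theta$, every best response of $i$ maximizes the expectation of $w$.
\item[(iv)] Under every structure, some equilibrium maximizes $\E[w]$ among all strategy profiles.
\end{enumerate}
\end{prop}

Here the core can be built from types with strictly dominant actions. They do not react to the periphery, so no adjustment arises. Taking $w=u_j$ for each $j$ in turn gives a game-by-game counterpart to the converse of Bassan et al.\ (2003).

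\section{Conclusion}
In the games studied here, information is always valuable only for the classical reasons. A guarantee for public information requires a team, and in a strongly connected network a guarantee for one agent's information requires at most two opposed teams. In all other such games, a case for transparency must rest on some knowledge of what the audience already knows.

The results do not cover continuous games with multiple equilibria or finite games without dominance states. It also remains open which games admit a guarantee when the state space is finite and announcements must be independent of private signals given the state.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
Multiplying $u_i$ by a positive constant only rescales $\lambda_i$, $\ell_i$, and $\kappa_i$. When using Assumption \ref{a1}, I therefore take $\eta_i=1$.

\subsection{Proposition \ref{p:eq}}
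Consider the map that sends a strategy profile $a$ to the vector with components $\sum_{t_{-j},\theta}p(t,\theta)F_j(a(t),\theta)$. Every type has positive mass, so Assumption \ref{a1} makes the negative of this map strongly monotone. A continuous, strongly monotone map on a Euclidean space has exactly one zero. Its Jacobian is invertible, and the matrix of the linear system \eqref{cent}, weighted by the masses of types, is the transpose of that Jacobian. Continuity follows from the implicit function theorem. \qed

\medskip
Two constructions will be used repeatedly. The \emph{union} of finitely many structures has disjoint type sets and the sum of their measures. By uniqueness, each type keeps her action and centrality in the union.

Next, suppose $(T',p')$ refines $(T,p)$. Add mass $\eps$ to every point of $T'\times\Theta_1$, and carry the result to $T\times\Theta_1$. This gives two full structures related by the same maps, whose values converge to the original ones as $\eps\to0$. It is thus enough to prove monotonicity for full structures.

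\subsection{Proposition \ref{p:per}}
For a peripheral type $\mu$, let $\lambda(\mu)$ be the unique solution of
\begin{equation}\label{lmu}
\mu\big[\nabla_j\Psi(x(\mu),\cdot)+D_jF_j(x(\mu),\cdot)^\top\lambda\big]=0.
\end{equation}
The matrix $\mu[D_jF_j]$ is negative definite. Hence $x(\cdot)$, $\lambda(\cdot)$, and $V$ extend to $C^1$ functions near every peripheral type, including those on the boundary of $\R^\Omega_+$. For a core type $t_j$, the measure $\mu=p(t_j,\cdot)$ gives $x(\mu)=a^*_j(t_j)$ and $\lambda(\mu)=\lambda_j(t_j)$.

In $\I_\eps$, divide the mass-weighted equations \eqref{foc} and \eqref{cent} of the new types by $\eps$. At $\eps=0$, the equations of the core do not involve the new types. The Jacobian is then block triangular with invertible diagonal blocks. By the implicit function theorem and uniqueness, equilibrium actions are $C^1$ and centralities are continuous in $(\eps,\mu^1,\dots,\mu^r)$ up to $\eps=0$. At $\eps=0$, core types have their original values, and type $\mu^h$ has action $x(\mu^h)$ and centrality $\lambda(\mu^h)$.

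Keep the centralities of $\I$ fixed and set them to zero for the new types. By \eqref{foc}, $W(\I_\eps)$ is the equilibrium expectation in $\I_\eps$ of $w+\sum_k\lambda_k(t_k)\cdot F_k$. The part of this sum that comes from $p$ is a function of core actions. Its gradient vanishes at $a^*$ by \eqref{cent}, so it equals $W(\I)+o(\eps)$. The remaining part is $\eps\sum_hV(\mu^h)+o(\eps)$.

Attaching $\mu^1$ and $\mu^2$ is a $j$-refinement of attaching $\mu^1+\mu^2$. If $j$'s information never lowers $W$, then $V(\mu^1+\mu^2)\le V(\mu^1)+V(\mu^2)$. Since $V$ is homogeneous of degree one, it is convex. \qed

\medskip
For any fixed vector $\bar\lambda$, we have $V(\mu)=\mu[\Psi(x(\mu),\cdot)+\bar\lambda\cdot F_j(x(\mu),\cdot)]$. Differentiating, and choosing $\bar\lambda=\lambda(\mu)$, gives by \eqref{lmu}
\begin{equation}\label{grad}
\partial V/\partial\mu(\omega)=\Psi(x(\mu),\omega)+\lambda(\mu)\cdot F_j(x(\mu),\omega).
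\end{equation}
When $V$ is convex, it follows that for all peripheral types $\mu$ and $\nu$,
\begin{equation}\label{tan}
V(\nu)\ge\nu\big[\Psi(x(\mu),\cdot)+\lambda(\mu)\cdot F_j(x(\mu),\cdot)\big].
\end{equation}

\subsection{Claims for Propositions \ref{p:main} and \ref{p:ind}}
A family of vectors \emph{positively spans} if its nonnegative combinations fill the space. In that case a finite subfamily does so too. A finite family positively spans if and only if it spans and some strictly positive combination of it is zero. This property survives small perturbations. Call $\mu$ \emph{positive} if $\mu(\omega)>0$ for all $\omega\in\Omega$.

\begin{claim}\label{cl1}
\begin{enumerate}
\item[(a)] $B_j$ is open. It contains the best response to any finitely supported belief on $\overline{R_{-j}}\times\Theta$ whose support includes a set $\{a_{-j}\}\times\Theta_0$.
\item[(b)] Let $x\in B_j$. Any finite list of structures and states can be included in a union core and a set $\Theta_1$ for which some positive $\mu$ has $x(\mu)=x$.
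\item[(c)] If $\mu$ is positive, then $x(\cdot)$ has a surjective derivative at $\mu$. Moreover, there are $\mu_\eps\to\mu$ such that $\mu_\eps$, attached with small weight $\eps$, plays exactly $x(\mu)$.
\item[(d)] Equilibria of full structures take values in $B$, and $B_j\subseteq R_j\subseteq\overline{B_j}$. If $m_j=1$, then $B_j$ is an interval.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Openness follows from stability under perturbation. At the stated best response, the marginal payoffs on the support span by Assumption \ref{a2}, and they have a vanishing strictly positive combination. They still positively span after the opponents' actions are moved slightly into $R_{-j}$.

(b) Take a finite positively spanning family for $x$. For each opponent action that it uses, include a structure in which that action is played, and include its states in $\Theta_1$. Then $\{F_j(x,\omega)\}_{\omega\in\Omega}$ positively spans.

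(c) The derivative of $x(\cdot)$ in $\mu(\omega)$ is $-\mu[D_jF_j]^{-1}F_j(x(\mu),\omega)$, and these vectors span. The action of the attached type is $C^1$ in weight and belief, and it equals $x(\cdot)$ at weight zero. The implicit function theorem gives $\mu_\eps$.

(d) The first statement follows from (a). Approximation by full structures then gives $R_j\subseteq\overline{B_j}$, while (b) and (c) give $B_j\subseteq R_j$. If $m_j=1$, then $x\in B_j$ means that $F_j(x,\cdot)$ takes both signs on $R_{-j}\times\Theta$. Since $F_j$ decreases in $x$, these $x$ form an interval.
\end{proof}

Call agent $j$ \emph{uniform} if there is a function $\ell_j$ on $B_j$ such that, in every structure, every type of $j$ who plays $x\in B_j$ has centrality $\ell_j(x)$.

\begin{claim}\label{cl2}
\begin{enumerate}
\item[(a)] If $j$'s information never lowers $W$, then $j$ is uniform.
\item[(b)] Suppose $j$ is uniform. Then $\ell_j$ is $C^1$. For every core and every positive $\mu$, with $x=x(\mu)$, we have $\lambda(\mu)=\ell_j(x)$, and there is a matrix $K$ such that
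\begin{equation}\label{loc}
\nabla_j\Psi(x,\omega)+D_jF_j(x,\omega)^\top\ell_j(x)=KF_j(x,\omega)\quad\text{for all }\omega\in\Omega.
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
(a) Take two types of $j$, in any two structures, who play $x\in B_j$. By Claim \ref{cl1}(b), place both in one core that has a positive $\mu$ with $x(\mu)=x$. Let $\bar\lambda$ be the centrality of either type. Apply \eqref{tan} at that type's own measure. It shows that the linear function $\nu\mapsto\nu[\Psi(x,\cdot)+\bar\lambda\cdot F_j(x,\cdot)]$ lies below $V$. This function equals $V$ at the interior point $\mu$, so the two have the same gradient there. By \eqref{grad}, $(\bar\lambda-\lambda(\mu))\cdot F_j(x,\omega)=0$ for all $\omega$. Assumption \ref{a2} gives $\bar\lambda=\lambda(\mu)$ for both types.

(b) Claim \ref{cl1}(a) gives $x\in B_j$. The attached type of Claim \ref{cl1}(c) plays $x$, so her centrality is $\ell_j(x)$. It converges to $\lambda(\mu)$, and hence $\lambda(\mu)=\ell_j(x)$. Composing $\lambda(\cdot)$ with a local $C^1$ right inverse of $x(\cdot)$ shows that $\ell_j$ is $C^1$ near $x$. By Claim \ref{cl1}(b), every point of $B_j$ arises in this way.

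Let $\xi(\omega)$ be the left-hand side of \eqref{loc}, and let $h\in\R^\Omega$ satisfy $h[F_j(x,\cdot)]=0$. For small $\delta$, the measure $\mu+\delta h$ is positive and has best response $x$. Equation \eqref{lmu} gives $(\mu+\delta h)[\xi]=0$, so $h[\xi]=0$. Thus each coordinate of $\xi$ is a linear combination of the coordinates of $F_j(x,\cdot)$.
\end{proof}

\begin{claim}\label{cl3}
Let $C$ be a set of uniform agents, and let $\Phi=w+\sum_{k\in C}\ell_k\cdot F_k$. Let $j\in C$ be such that $F_k$ does not depend on $a_j$ for any $k\notin C$.
\begin{enumerate}
\item[(a)] $\nabla_j\Phi=\kappa_j(a_j)F_j$ on $B\times\Theta$ for a continuous matrix function $\kappa_j$.
\item[(b)] If $j$'s information never lowers $W$, then $\Phi$ is a potential for $j$. If also $m_j=1$, then $\kappa_j\ge0$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that at $\omega$ the opponents play actions in $B_{-j}$. Then
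\begin{equation}\label{same}
\Phi(x,\omega)-\Psi(x,\omega)-\ell_j(x)\cdot F_j(x,\omega)\quad\text{does not depend on }x\in B_j.
\end{equation}

(a) Fix $a^0_{-j}\in B_{-j}$, and take any $(x,a_{-j},\theta)\in B\times\Theta$. Choose a core as in Claim \ref{cl1}(b) in which all actions in $a_{-j}$ and $a^0_{-j}$ are played and $\theta\in\Theta_1$. By \eqref{loc} and \eqref{same}, the identity $\nabla_j\Phi=(K+D\ell_j(x)^\top)F_j$ holds at $(x,a_{-j},\theta)$. It also holds at the points $(x,a^0_{-j},\theta')$ with $\theta'\in\Theta_0$. By Assumption \ref{a2}, these last points determine the matrix as a continuous function of $x$ alone.

(b) Let $\nu$ be a finitely supported belief on $B_{-j}\times\Theta$ with best response $x^*\in B_j$, and let $x\in B_j$. Choose a core that contains all actions and states in the support of $\nu$ and has a positive $\mu$ with $x(\mu)=x$. Regard $\nu$ as a measure on $\Omega$. Since $\nu[F_j(x^*,\cdot)]=0$ and $\lambda(\mu)=\ell_j(x)$, inequality \eqref{tan} reads
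\[\nu[\Psi(x^*,\cdot)+\ell_j(x^*)\cdot F_j(x^*,\cdot)]\ge\nu[\Psi(x,\cdot)+\ell_j(x)\cdot F_j(x,\cdot)].\]
By \eqref{same}, $\nu[\Phi(x^*,\cdot)]\ge\nu[\Phi(x,\cdot)]$.

Now let $m_j=1$. Since $R_{-j}\subseteq\overline{B_{-j}}$, every $x^*\in B_j$ is the best response to some such $\nu$. The derivative of $\nu[\Phi(x,\cdot)]$ is $\kappa_j(x)\nu[F_j(x,\cdot)]$, and its second factor is negative for $x>x^*$. If $\kappa_j(x^*)<0$, then $x^*$ would not be a maximizer.
\end{proof}

The last claim supplies sufficiency. It does not require $\Phi$ to be concave.

\begin{claim}\label{cl4}
Let $J\subseteq C\subseteq N$, and suppose $F_k$ does not depend on $a_C$ for $k\notin C$. Let $\Phi$ be $C^1$ on $B$ and a potential for every $j\in J$. For every $j\in C$, suppose that any best response in $B_j$ to a finitely supported belief on $B_{-j}\times\Theta$ is a critical point of the expectation of $\Phi$. In a full structure, let $\sigma$ be a strategy profile with values in $B$ at which all agents outside $J$ best respond. Then $\E[\Phi(\sigma,\theta)]\le\E[\Phi(a^*,\theta)]$.
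\end{claim}

\begin{proof}
Fix $s\in[0,1]$. Independently of everything else, each $j\in J$ is \emph{free} with probability $q_j=s$ and otherwise plays $\sigma_j$. Agents outside $J$ are always free, so $q_j=1$ for them. Let $b_j$ be $j$'s strategy when free, and let $\tilde b$ be the realized profile. Consider the system
\[H_j(s,b)(t_j)\equiv\E[F_j(b_j(t_j),\tilde b_{-j},\theta)\mid t_j]=0.\]
Applying Assumption \ref{a1} to two realized profiles with the same free agents gives
\[\textstyle\sum_jq_j\E\big[(H_j(s,b)-H_j(s,\hat b))\cdot(b_j-\hat b_j)\big]\le-c\sum_jq_j\E|b_j-\hat b_j|^2.\]
For $s>0$, the system therefore has a unique solution $b^s$, with invertible Jacobian. At $s=0$, the equations of agents outside $J$ do not involve $b_J$ and have the unique solution $\sigma_{-J}$. Each $j\in J$ then has a unique best response to $\sigma_{-j}$, and the Jacobian is block triangular and invertible. Hence $b^s$ is $C^1$ on $[0,1]$, and $b^1=a^*$. The agents outside $C$ solve a closed subsystem that does not involve $s$, so their strategies are constant.

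The set of $s$ for which $b^s$ takes values in $B$ is open in $[0,1]$. By Claim \ref{cl1}(a) and fullness, it contains $0$ and is closed. It is thus all of $[0,1]$.

Differentiate $\E[\Phi(\tilde b^s,\theta)]$ in $s$. The terms due to changes in $b^s_j$ vanish, by criticality for $j\in C$ and by constancy for $j\notin C$. What remains is
\[\textstyle\sum_{j\in J}\E\big[\Phi(b_j^s,\tilde b^s_{-j},\theta)-\Phi(\sigma_j,\tilde b^s_{-j},\theta)\big].\]
This is nonnegative because $\Phi$ is a potential for each $j\in J$. The realized profile is $\sigma$ at $s=0$ and $a^*$ at $s=1$.
\end{proof}

\subsection{Proposition \ref{p:main}}
An announcement is a refinement, so (ii) implies (i).

Assume (i). Every refinement is a sequence of single-agent refinements, so let $\I'$ be an $i$-refinement of $\I$. Label $i$'s types in $\I'$ by the elements $s$ of a finite cyclic group, and let $z$ be uniform on this group and independent of everything else. Let $\hat\I$ be $\I$ with $i$ also observing $z$. By uniqueness, $W(\hat\I)=W(\I)$. Announce $y=s+z$. This variable is independent of the state and the types in $\I'$, and $i$'s information is now equivalent to $(s,y)$. The resulting structure is $\I'$ with an independent public signal, so its value is $W(\I')$. Hence $W(\I')\ge W(\I)$, which proves (ii).

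If (ii) holds, every agent is uniform by Claim \ref{cl2}. Claim \ref{cl3} with $C=N$ then gives (iii).

If (iii) holds, Claim \ref{cl4} with $J=C=N$ gives (iv), since a maximizer on an open set is a critical point.

Assume (iv), and let one full structure refine another. Both equilibria take values in $B$, so $\E[\Phi]=W$ in both. The equilibrium of the coarser structure is a feasible profile in the finer one. This gives (ii) for full structures, and hence for all structures. \qed

\subsection{Proposition \ref{p:ind}}
Suppose $i$'s information never lowers $W$. Then $i$ is uniform. I show that if $j$ is uniform and $k$ follows $j$, then $k$ is uniform.

Take two types $t_k$ and $t_k'$ who play the same action, and place them in one core. Apply \eqref{loc} for agent $j$, with any positive $\mu$, at two points of $\Omega$ that differ only in these types. The two points have the same actions and the same state. Subtracting leaves
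\[\big(\lambda_k(t_k)-\lambda_k(t_k')\big)\,\partial_jF_k=0,\]
so the two centralities agree. All agents in $N(i)$ are therefore uniform. Claim \ref{cl3} with $C=N(i)$ gives \eqref{pde} and $\kappa_i\ge0$.

Conversely, \eqref{pde} makes best responses critical points for every $j\in N(i)$. For agent $i$, the derivative of expected $\Phi$ is $\kappa_i\ge0$ times her expected marginal payoff. Since $B_i$ is an interval, $\Phi$ is a potential for $i$. Let $\I'$ be a full $i$-refinement of a full $\I$. Let $\sigma$ be the equilibrium of $\I$, viewed as a profile in $\I'$. All agents other than $i$ best respond at $\sigma$. Claim \ref{cl4} with $J=\{i\}$ and $C=N(i)$ gives $W(\I)\le W(\I')$. \qed

\subsection{Corollaries \ref{c:two} and \ref{c:own}}
Consider the vector space of $C^1$ functions $\Phi$ that satisfy \eqref{pde} for all $j$ with continuous weights. By Assumption \ref{a2}, $\Phi$ determines its weights. For $j\ne k$, both mixed partial derivatives of $\Phi$ exist and are continuous, so
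\begin{equation}\label{rec}
\kappa_j(a_j)\,\partial_kF_j=\kappa_k(a_k)\,\partial_jF_k\quad\text{on }B\times\Theta.
\end{equation}
If $\kappa_j$ vanishes at one point, then \eqref{rec} gives $\kappa_k\equiv0$ for every follower $k$ of $j$. By strong connectivity, all weights then vanish, and $\Phi$ depends only on $\theta$ because $B$ is a product of intervals. So either $\Phi$ depends only on $\theta$, or no weight vanishes anywhere. In the second case, any other element $\tilde\Phi$ of the space equals $b\Phi$ plus a function of $\theta$: choose $b$ so that a weight of $\tilde\Phi-b\Phi$ vanishes at one point.

For Corollary \ref{c:two}, Proposition \ref{p:ind} applied to $w$ or $-w$ shows that some adjustment $\Phi$ of $w$ lies in this space. If $\Phi$ depends only on $\theta$, then $W$ depends only on the prior, first for full structures and then by continuity for all. Otherwise, \eqref{rec} gives (a). Each $\kappa_j$ has a constant sign, and grouping agents by sign gives (b). Proposition \ref{p:ind} applied to $w$ and $-w$ gives (c), and the proportionality just shown gives (d).

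For Corollary \ref{c:own}, apply Proposition \ref{p:ind} to $w=u_i$ for each $i$. Up to functions of $\theta$, the resulting adjusted objectives are multiples $b_i\Phi$ of one element of the space, and $b_i\kappa_i\ge0$. The converse is the sufficiency part of the same proposition. \qed

\subsection{Proposition \ref{p:lqg}}
We may take $w=a^\top Ma$, and we have $B=\R^n$. If no announcement lowers $W$, then Proposition \ref{p:main} and Claims \ref{cl2} and \ref{cl3} give \eqref{pde} for all $j$, with $\kappa_j\ge0$. That is,
\[\textstyle 2(Ma)_j-\sum_kQ_{kj}\ell_k(a_k)=\big(\kappa_j(a_j)-\ell_j'(a_j)\big)F_j(a,\theta).\]
The left-hand side does not involve $\theta$. Hence $\kappa_j=\ell_j'$ and $\ell(a)=2(Q^\top)^{-1}Ma$. Since $\ell_j$ depends only on $a_j$, the matrix $\Lambda=(Q^\top)^{-1}M$ is diagonal, and $2\Lambda_{jj}=\kappa_j\ge0$. Symmetry of $M$ gives $M=\Lambda Q$. Conversely, if $M=\Lambda Q$, then $\ell(a)=2\Lambda a$ gives $\nabla\Phi=2\Lambda F$. So $\Phi$ is a potential for every agent.

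Suppose the condition fails. Then some $i$-refinement of a finite structure strictly lowers $W$. Regard $\theta$ as a vector in the $L^2$ space of the refined structure, and let $L_j$ be the subspace of functions of $j$'s original type. For any subspaces, Assumption \ref{a1} gives a unique profile with $a_j\in L_j$ and $F_j\perp L_j$ for all $j$. Its value is $\sum_{j,k}M_{jk}\langle a_j,a_k\rangle$. The refinement enlarges $L_i$. Enlarging one dimension at a time, we may assume that adding a single vector $s$ to $L_i$ strictly lowers the value.

Map this finite-dimensional space isometrically onto a space of centered, jointly normal variables, and let $j$ observe a basis of the image of $L_j$. Conditional expectations are now orthogonal projections. The image of the profile above is thus an equilibrium with the same value, and Assumption \ref{a1} makes it the only square-integrable one. We have $\theta\ne0$, since otherwise both values would be zero. By homogeneity, $\theta$ can be rescaled to any positive variance.

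Give $i$ an independent standard normal signal $z$, which changes nothing, and announce $y=z+\delta s$. Agent $i$'s subspace becomes $L_i+\mathrm{span}(s,z)$. As $\delta\to0$, each other agent's subspace $L_j+\mathrm{span}(y)$ converges to $L_j+\mathrm{span}(z)$. The value is continuous in the subspaces, and $z$ is irrelevant in the limit. The announcement therefore strictly lowers $W$ for small $\delta>0$. \qed

\subsection{Claims in Examples \ref{ex1}--\ref{ex3}}
In the beauty contest, let $d_i^{out}=\sum_jg_{ij}$ and $u_i=-(1-d_i^{out})(a_i-\theta)^2-\sum_jg_{ij}(a_i-a_j)^2$. Normalize $F_i=(1-d_i^{out})\theta-a_i+(Ga)_i$. Assumption \ref{a1} holds with $\eta=(I-G^\top)^{-1}\mathbf 1$, because $\mathrm{diag}(\eta)(I-G)$ has nonpositive off-diagonal entries and positive row and column sums. Expanding,
\[\textstyle u_i=2a_iF_i+a_i^2-\sum_jg_{ij}a_j^2-(1-d_i^{out})\theta^2,\]
which gives $M=\mathrm{diag}(1-d_i^{in})$. If $M=\Lambda(I-G)$, then $\Lambda=M$ and $MG=0$. Each of the $r$ agents with positive out-degree then has in-degree one. If $r>0$, this gives $r\le\sum_id_i^{in}=\sum_id_i^{out}<r$, a contradiction.

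In Example \ref{ex1}, $\E[\theta\mid v]=30v$, $\E[\theta\mid s]=18s$, $\E[s\mid v]=-v/2$, and $\E[v\mid s]=-s/2$. After the announcement, the first-order conditions are $9=10-1$ for Ann and $3=6-3$ for Bob.

In Example \ref{ex3}, $Q=I+\mathbf 1\mathbf 1^\top$ and $u_i=a_iF_i+a_i^2$. Consumer surplus is $(\sum_ia_i)^2/2$, so $M=I+\frac\rho2\mathbf 1\mathbf 1^\top$. The off-diagonal entries of $M=\Lambda Q$ require $\Lambda=\frac\rho2I$, and the diagonal entries then require $\rho=2$. \qed

\subsection{Proposition \ref{p:fund}}
Take a harmful announcement, and list the atoms of the distribution of $(t,y,\theta)$. Replace the state at each atom by a nearby state $\hat\theta$, using different states for different atoms. Then $t$ and $y$ are functions of $\hat\theta$. Let $a$ and $\hat a$ be the original and perturbed equilibria, either before or after the announcement. Assumption \ref{a1} and \eqref{foc} give
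\[c\,\E|\hat a-a|^2\le\E\big[(F(a,\hat\theta)-F(a,\theta))\cdot(\hat a-a)\big].\]
Hence $\hat a\to a$ as the perturbation vanishes, and the strict loss persists. \qed

\subsection{Proposition \ref{p:fin}}
Clearly (iv) implies (ii), and (ii) implies (i). The one-time pad of Proposition \ref{p:main} shows that (i) implies (ii), because neither one agent's independent private signal nor an independent public signal changes $\overline W$.

Assume (ii), and fix $i$. For each $j\ne i$ and $x\in A_j$, take a complete-information structure at a state where $x$ is strictly dominant for $j$. Let $t_j^x$ be $j$'s type there, and let the core be the union of these structures. A nonzero measure $\mu$ on $A_{-i}\times\Theta$ defines a peripheral type of $i$ who meets only the types $t_j^x$.

For small $\eps$, attaching such types leaves $x$ strictly dominant for $t_j^x$ and does not change the beliefs of any other core type. Hence $\overline W$ rises by exactly $\eps\sum_hV(\mu^h)$, where $V(\mu)$ is the largest value of $\mu[w(x,\cdot)]$ among best responses $x$ to $\mu$. As before, (ii) makes $V$ convex.

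Each $x\in A_i$ is the unique best response on a nonempty open set $O_x$ of positive measures. There $V$ agrees with the linear function $\mu[w(x,\cdot)]$, so by convexity $V$ lies above this function everywhere. Thus any unique best response maximizes $\mu[w]$. If $x$ is any best response to $\mu$, then it is the unique best response to $\mu+\delta\mu_x$ for $\mu_x\in O_x$ and $\delta>0$. Letting $\delta\to0$ proves (iii).

Assume (iii). Call $x$ and $x'$ \emph{equivalent} if $w(x,\cdot)=w(x',\cdot)$. I first show that if $x$ maximizes $\mu[w]$, then its class contains a best response to $\mu$. Choose $\mu_x\in O_x$ outside finitely many hyperplanes, so that by (iii) the maximizers of $\mu_x[w]$ are exactly the class of $x$. The same is true at $\mu+\delta\mu_x$, so by (iii) this class contains every best response there. Letting $\delta\to0$ gives a best response to $\mu$ in the class.

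Now let $\sigma$ be a pure profile that maximizes $\E[w]$ under a given structure. Restrict each type to the class of her action under $\sigma$, and take a mixed equilibrium of the restricted game. Replacing actions by equivalent ones does not change $w$. So this profile also maximizes $\E[w]$, and each type's class maximizes her expectation of $w$ against it. Her class therefore contains an unrestricted best response, and the profile is an equilibrium of the original game. This proves (iv). \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Angeletos, G.-M., and A. Pavan (2007). Efficient use of information and social value of information. \emph{Econometrica} 75.
\item Bassan, B., O. Gossner, M. Scarsini, and S. Zamir (2003). Positive value of information in games. \emph{International Journal of Game Theory} 32.
\item Bergemann, D., T. Heumann, and S. Morris (2017). Information and interaction. Cowles Foundation discussion paper.
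\item Bertschinger, N., D. Wolpert, E. Olbrich, and J. Jost (2014). Value of information in noncooperative games. arXiv:1401.0001.
\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24.
\item Galperti, S., A. Levkun, and J. Perego (2024). The value of data records. \emph{Review of Economic Studies} 91.
\item Gossner, O., and J.-F. Mertens (2001). The value of information in zero-sum games. Working paper.
\item Hirshleifer, J. (1971). The private and social value of information and the reward to inventive activity. \emph{American Economic Review} 61.
\item Hogeboom-Burr, I., and S. Y\"uksel (2021). Comparison of information structures for zero-sum games and a partial converse to Blackwell ordering in standard Borel spaces. arXiv:2005.06673.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
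\item Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy} 133.
\item Lehrer, E., D. Rosenberg, and E. Shmaya (2010). Signaling and mediation in games with common interests. \emph{Games and Economic Behavior} 68.
\item Marschak, J., and R. Radner (1972). \emph{Economic Theory of Teams}. Yale University Press.
\item Mekonnen, T., and R. Leal Vizca\'ino (2022). Bayesian comparative statics. \emph{Theoretical Economics} 17.
\item Miyashita, M., and T. Ui (2023). LQG information design. arXiv:2312.09479.
\item Morris, S., and H. S. Shin (2002). Social value of public information. \emph{American Economic Review} 92.
\item Morris, S., and T. Ui (2004). Best response equivalence. \emph{Games and Economic Behavior} 49.
\item Murayama, K. (2025). Network heterogeneity and value of information. arXiv:2506.17660.
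\item Murayama, K. (2026). Optimal transparency in graphon games. arXiv:2612.49945.
\item P\k{e}ski, M. (2008). Comparison of information structures in zero-sum games. \emph{Games and Economic Behavior} 62.
\item Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica} 33.
\item Savage, L. J. (1971). Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association} 66.
\item Shannon, C. E. (1949). Communication theory of secrecy systems. \emph{Bell System Technical Journal} 28.
\item Smolin, A., and T. Yamashita (2026). Information design in smooth games. arXiv:2202.10883.
\item Ui, T. (2009). Bayesian potentials and information structures: Team decision problems revisited. \emph{International Journal of Economic Theory} 5.
\item Ui, T. (2016). Bayesian Nash equilibrium and variational inequalities. \emph{Journal of Mathematical Economics} 63.
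\item Ui, T., and Y. Yoshizawa (2015). Characterizing social value of information. \emph{Journal of Economic Theory} 158.
\item Weinstein, J., and M. Yildiz (2007). A structure theorem for rationalizability with application to robust predictions of refinements. \emph{Econometrica} 75.
\end{list}}

\end{document}
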